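\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\title{A short proof that Type I blow-ups are nontrivial shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Enders, M\"uller and Topping that
every blow-up of a complete Type I Ricci flow at a singular point
subconverges to a nontrivial gradient shrinking soliton. One differential
inequality for the distance function replaces reduced volume,
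pseudolocality and Gaussian heat kernel bounds. Neither compactness nor
noncollapsing is assumed. We also recover the equality of the various
singular sets.
\end{abstract}

\section{Introduction}\label{intro}

Let $(M^n,g(t))$, $t\in[0,T)$, $T<\infty$, be a complete solution of
$\partial_tg=-2\Ric$. It is a \textbf{Type I Ricci flow} if, for some
$A\ge1$,
\begin{equation}\label{typeI}
|\Rm|\le\frac{A}{T-t}\qquad\text{on }M\times[0,T).
\end{equation}

\begin{defn}
The \textbf{singular set} $\Sigma$ consists of the points $p\in M$ such
that $|\Rm|$ is unbounded on $U\times[0,T)$ for every neighbourhood $U$ of
$p$. The set $\Sigma_I\subseteq\Sigma$ of \textbf{Type I singular points}
consists of those $p$ for which there are $p_i\to p$ and $t_i\nearrow T$
with $\inf_i(T-t_i)|\Rm|(p_i,t_i)>0$.
\end{defn}

The expectation that Type I singularities are modelled on shrinking
solitons goes back to Hamilton \cite{formations}. Sesum \cite{Sesum}
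treated compact blow-up limits. Naber \cite{Naber} obtained a soliton limit
in general, and Enders, M\"uller and Topping \cite{EMT} showed that it is
not flat when the base point is singular. Our purpose is to give a simpler
proof of the combined result.

\begin{thm}[\cite{Naber,EMT}]\label{main1}
Let $(M^n,g(t))$ be a Type I Ricci flow on $[0,T)$, let $p\in M$ and let
$\lambda_j\to\infty$. Put $g_j(t):=\lambda_jg(T+t/\lambda_j)$. Then a
subsequence of $(M,g_j(t),p)$ converges in the Cheeger--Gromov--Hamilton
sense on $(-\infty,0)$ to a normalized gradient shrinking soliton in
canonical form. If $p\in\Sigma$, in particular if $p\in\Sigma_I$, then no
such limit is flat.
\end{thm}

Three smaller singular sets are compared with $\Sigma$ in \cite{EMT}.

\begin{defn}
A point $p$ lies in $\Sigma_s$ if $\limsup_{t\to T}(T-t)|\Rm|(p,t)>0$, in
$\Sigma_{\Rm}$ if $\liminf_{t\to T}(T-t)|\Rm|(p,t)>0$, and in $\Sigma_R$ if
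the scalar curvature satisfies $\liminf_{t\to T}(T-t)R(p,t)>0$.
\end{defn}

The inclusions
$\Sigma_R\subseteq\Sigma_{\Rm}\subseteq\Sigma_s\subseteq\Sigma_I\subseteq\Sigma$
are immediate. The next two results follow quickly from Theorem
\ref{main1}.

\begin{thm}[\cite{EMT}]\label{main2}
For a Type I Ricci flow, $\Sigma=\Sigma_R$. Hence the five sets are equal.
\end{thm}

\begin{thm}[\cite{EMT}]\label{main3}
For a Type I Ricci flow with $\Vol_{g(0)}(\Sigma)<\infty$, we have
$\Vol_{g(t)}(\Sigma)\to0$ as $t\to T$.
\end{thm}

The original proof of Theorem \ref{main1} uses a reduced volume based at
the singular time to find the soliton, and Perelman's pseudolocality
theorem \cite{P1} to exclude a flat limit. The closest predecessor of our
argument is the second proof, by Mantegazza and M\"uller \cite{MM}, which
is written for closed manifolds. From it we take the idea, credited there
to Ilmanen, of evaluating Perelman's entropy on a conjugate heat kernel
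based at $(p,T)$; see also Cao--Zhang \cite{CZ} for ancient flows. In
\cite{MM} the kernel is controlled by two-sided Gaussian bounds. These rest
on Perelman's differential Harnack inequality, the reduced length, the no
local collapsing theorem and a concentration inequality of Hein and Naber
\cite{HN}. More recently, Buzano and Di Matteo \cite{BD1} showed by
elementary distance estimates that the curvature near a singular point is
at least of Type I size along some sequence of times, whereas Theorem
\ref{main1} concerns every sequence. In \cite{BD2} they localized Theorem
\ref{main2} by means of Bamler's structure theory.

We need none of these tools. With $\tau=T-t$, the function
$\rho=(d_{g(t)}(p,\cdot)^2+\tau)^{1/2}$ satisfies
$(\partial_t-\Delta)\rho\ge-K/\sqrt\tau$, and we use this twice.
\begin{itemize}
\item It bounds the first moment of the conjugate heat kernel. As a
result, the entropy differs by a bounded amount from the logarithm of the
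volume ratio at $p$. Monotonicity then yields noncollapsing and the soliton
equation together.
\item A high power of $\rho$ gives a barrier for $|\Rm|$. So if the
curvature is small on a large ball at one time, it stays bounded at the
centre until time $T$. This excludes flat limits.
\end{itemize}
The inequality for $\rho$ is a form of \cite[Lemma 8.3]{P1}. Comparisons
between entropy and volume are due to Perelman \cite{P1} and, in much
greater generality than we need, to Bamler \cite{Bamler}. Entropy
monotonicity on noncompact manifolds appears in \cite{CTY}; we include a
proof for our situation. The barrier estimate is an analogue of the
nondegeneracy theorem of Giga and Kohn \cite{GK} for semilinear heat
equations. It is also related to the local maximum principles of Chen
\cite{Chen} and Lee--Tam \cite{LT} under curvature bounds of the form
$A/t$.

Section \ref{blowup} proves Theorem \ref{main1}, and Section \ref{sets}
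deduces Theorems \ref{main2} and \ref{main3}. We do not revisit the further
theorem of \cite{EMT} on the reduced volume density.

\section{Soliton limits and their nontriviality}\label{blowup}

\begin{defn}
A complete Ricci flow on $(-\infty,0)$, together with a smooth function $f$
on space-time, is a \textbf{gradient shrinking soliton in canonical form} if
\[
\Ric+\nabla^2f=\frac{g}{2|t|}\qquad\text{and}\qquad\partial_tf=|\nabla f|^2 .
\]
It is \textbf{normalized} if $|t|(R+|\nabla f|^2)=f$.
\end{defn}

From now on the flow satisfies \eqref{typeI}, and we may assume that $M$ is
connected. We write $d_t$, $B_t$ and $dg_t$ for distances, balls and volume
at time $t$, and
\[
\tau=T-t,\qquad\Box=\partial_t-\Delta,\qquad\Box^*=-\partial_t-\Delta+R .
\]
Constants $C$ depend only on $n$ and $A$, and $C_k$ also on $k$.

Besides comparison geometry, maximum principles and local linear parabolic
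theory \cite{Lieberman}, we use the following standard facts.
\begin{enumerate}
\item[(a)] \emph{Derivative estimates} \cite{Shi}. For $t\ge T/4$ we have
$|\nabla^k\Rm|\le C_k\tau^{-1-k/2}$.

\item[(b)] \emph{Distance distortion} \cite[\S17]{formations},
\cite[Lemma 8.3(b)]{P1}. The bound \eqref{typeI} gives
$\partial_td_t\ge-C/\sqrt\tau$. Thus
$d_t\le d_{t_0}+C(\sqrt{T-t}-\sqrt{T-t_0})$ for $t\le t_0$.

\item[(c)] \emph{The heat kernel} \cite[Chapters 24, 26]{Chow}. There is a
minimal positive heat kernel $H(x,s;z,t)$, $t<s$, which solves $\Box^*H=0$
in $(z,t)$. For $0\le\varphi\in C_c(M)$, the function
$\int H(\cdot,\cdot;z,t)\varphi(z)\,dg_t(z)$ is the increasing limit of the
Dirichlet solutions of $\Box w=0$, $w(\cdot,t)=\varphi$, on an exhaustion
of $M$ by compact domains.

\item[(d)] \emph{Exhaustion functions} \cite{Tam}. A complete manifold of
bounded curvature carries a smooth proper function $\psi\ge0$ with
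$|\nabla\psi|$ and $|\nabla^2\psi|$ bounded.

\item[(e)] \emph{Compactness} \cite{Hcomp,CGT}. Consider complete pointed
Ricci flows on intervals exhausting $(-\infty,0)$, with $|\Rm|\le A/|t|$.
If the unit balls about the base points at time $-1$ have volumes bounded
away from zero, then a subsequence converges smoothly to a complete flow.

\item[(f)] \emph{Perelman's pointwise identity}
\cite[Proposition 9.1]{P1}. If $u=(4\pi\tau)^{-n/2}e^{-f}$ solves
$\Box^*u=0$, and
\[
v:=\big(\tau(2\Delta f-|\nabla f|^2+R)+f-n\big)u,\qquad
S:=\Ric+\nabla^2f-\frac{g}{2\tau},
\]
then $\Box^*v=-2\tau|S|^2u$.
\end{enumerate}

Both halves of the proof depend on the following lemma.

\begin{lemma}\label{rho}
There is $K=K(n,A)\ge1$ such that, for each $q\in M$, the function
$\rho_q(x,t):=(d_t(q,x)^2+\tau)^{1/2}$ satisfies
\[
|\nabla\rho_q|\le1,\qquad\Box\rho_q\ge-K/\sqrt\tau
\]
in the barrier sense. That is, for each $(x_0,t_0)\in M\times(0,T)$ there
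is a smooth function $\tilde\rho\ge\rho_q$, defined near $(x_0,t_0)$ for
$t\le t_0$, which equals $\rho_q$ and satisfies these inequalities at
$(x_0,t_0)$.
\end{lemma}

\begin{proof}
Near $(q,t_0)$ the function $\rho_q$ is smooth, and at that point
$\nabla\rho_q=0$ and $\Box\rho_q=-(n+\frac12)/\sqrt\tau$. Suppose then that
$d:=d_{t_0}(q,x_0)>0$. Let $q'$ be the midpoint of a minimizing
$g(t_0)$-geodesic from $q$ to $x_0$, and set
\[
\tilde d(x,t):=\tfrac d2+d_{t_0}(q',x)+C\big(\sqrt{T-t}-\sqrt{T-t_0}\big).
\]
This is smooth near $(x_0,t_0)$, and by (b) it is at least $d_t(q,x)$ for
$t\le t_0$. At $(x_0,t_0)$ we have $\tilde d=d$, $|\nabla\tilde d|=1$ and,
by Laplacian comparison, $\Box\tilde d\ge-C(1/d+1/\sqrt\tau)$. So
$\tilde\rho:=(\tilde d^2+\tau)^{1/2}$ satisfies $|\nabla\tilde\rho|\le1$
there, and since $\tilde\rho\ge\max\{d,\sqrt\tau\}$,
\[
\Box\tilde\rho=\frac{d\,\Box\tilde d-\frac12-\tau/\tilde\rho^2}{\tilde\rho}
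\ge-\frac{K}{\sqrt\tau}.\qedhere
\]
\end{proof}

Next we record the usual interior estimates in a form that needs no
injectivity radius bound.

\begin{lemma}\label{interior}
There is $\theta=\theta(n,A)\in(0,\frac12)$ with the following property.
Let $t\in[T/2,T)$ and $r=\theta\sqrt\tau$, and let $u>0$ solve $\Box^*u=0$
on $M\times[t-2r^2,t+2r^2]$. Then for $x\in M$, $z\in B_t(x,r)$ and
$k\ge0$,
\[
\tau^{k/2}|\nabla^ku|(x,t)\le C_k\,u(z,t-r^2),\qquad
\tau\frac{|\nabla u|^2}{u}(x,t)\le C\,u(z,t-r^2).
\]
\end{lemma}

\begin{proof}
Rescale so that $\tau=1$. Pull back $g$ and $u$ by the exponential map of
$g(t)$ at $x$ to the ball $D_{3\theta}\subset T_xM$ of radius $3\theta$.
For small $\theta$ this map is a local diffeomorphism. By (a) and the flow
equation, the pulled-back metrics on
$D_{3\theta}\times[t-2\theta^2,t+2\theta^2]$ are uniformly equivalent to
the Euclidean metric, with uniform bounds on all derivatives
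(see \cite[\S4]{Hcomp}). In reversed time, the lift $\tilde u$ therefore
solves a uniformly parabolic equation with uniformly smooth coefficients.
Interior estimates and the classical Harnack inequality give
\[
\|\tilde u(\cdot,t)\|_{C^k(D_\theta)}
\le C_k\sup_{D_{2\theta}\times[t,t+\theta^2]}\tilde u
\le C_k\inf_{D_\theta}\tilde u(\cdot,t-\theta^2).
\]
Since $D_\theta$ maps onto $B_t(x,\theta)$, the first claim follows. For
the second, let $N=\|\tilde u(\cdot,t)\|_{C^2(D_\theta)}$. Positivity and
Taylor's formula give $0\le u-\sigma|\nabla u|+\frac12N\sigma^2$ at $(x,t)$
for $0\le\sigma\le\theta$. The choice $\sigma=\theta\sqrt{u/N}$ yields
$|\nabla u|^2\le CNu$.
\end{proof}

Now fix any $p\in M$ and introduce the scale-invariant quantities
\[
y:=\rho_p/\sqrt\tau\ge1,\qquad
V(t):=\tau^{-n/2}\,\Vol_{g(t)}B_t(p,\sqrt\tau).
\]
Bishop--Gromov comparison at scale $\sqrt\tau$ gives, for some
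$\Lambda=\Lambda(n,A)$,
\begin{equation}\label{BG}
V\le C,\qquad
\Vol_{g(t)}B_t(x,\theta\sqrt\tau)\ge e^{-Cy(x,t)}V\tau^{n/2},\qquad
\int_Me^{-\Lambda y}\,dg_t\le CV\tau^{n/2}.
\end{equation}

\begin{lemma}\label{kernel}
There is a smooth solution $u>0$ of $\Box^*u=0$ on $M\times[T/2,T)$ such
that, at each time,
\begin{enumerate}
\item[(i)] $\int_Mu\,dg_t=1$ and $\int_Myu\,dg_t\le2K$;
\item[(ii)] $\tau^{(n+k)/2}|\nabla^ku|\le C_ke^{Cy}/V$ for all $k\ge0$;
\item[(iii)] $\tau\int_M(|\Delta u|+|\nabla u|^2/u)\,dg_t\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s<T$ let $u_s:=H(p,s;\cdot,\cdot)$, and fix $t_0<s$. By Lemma
\ref{rho},
\[
\bar\rho:=\rho_p+2K\big(\sqrt{T-t_0}-\sqrt{T-t}\big)
\]
is a positive supersolution of the heat equation on $M\times[t_0,s]$. It is
proper, and $\bar\rho(p,s)\le2K\sqrt{T-t_0}$. Comparing the Dirichlet
solutions in (c) with $\bar\rho$, we get
$\int\varphi u_s\,dg_{t_0}\le\bar\rho(p,s)$ whenever $\varphi\in C_c(M)$
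and $0\le\varphi\le\rho_p(\cdot,t_0)$. Hence $\int yu_s\,dg_{t_0}\le2K$.
Likewise, for $\delta>0$, the Dirichlet solutions with data
$(1-\delta\rho_p(\cdot,t_0))_+$ on large domains lie between
$1-\delta\bar\rho$ and $1$. Letting $\delta\to0$ gives
$\int u_s\,dg_{t_0}=1$. So $u_s$ satisfies (i).

Let $t\ge T/2$ and $s>t+\tau/2$, and apply Lemma \ref{interior} to $u_s$.
The measures $dg_t$ and $dg_{t-r^2}$ are uniformly comparable. Averaging
over $z\in B_t(x,r)$ and using \eqref{BG} gives (ii). Taking $z=x$ and
integrating over $M$ gives (iii).

By (ii), the $u_s$ converge locally smoothly to a solution $u\ge0$ along
some sequence $s\nearrow T$. The bound on $\int yu_s$ prevents mass from
escaping, so $u$ has mass one at each time, and $u>0$ by the strong maximum
principle. The remaining estimates pass to the limit, the integral ones by
Fatou's lemma.
\end{proof}

Define $f$, $v$ and $S$ from this $u$ as in (f).

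\begin{prop}\label{entropy}
We have $\inf_{[T/2,T)}V>0$ and
$\int_{T/2}^T\int_M\tau|S|^2u\,dg_t\,dt<\infty$.
\end{prop}

\begin{proof}
We first compare the entropy $W(t):=\int_Mv\,dg_t$ with $\log V(t)$. Put
$F:=f-\log V$ and $a:=(4\pi\tau)^{-n/2}V^{-1}e^{-\Lambda y}$, so that
$F=\Lambda y+\log(a/u)$. Lemma \ref{kernel}(ii) with $k=0$ and the
inequality $u\log(a/u)\le a$ give
\[
-Cyu\le Fu\le\Lambda yu+a .
\]
Thus $\int|F|u\,dg_t\le C$ by Lemma \ref{kernel}(i) and \eqref{BG}. Since
\[
v-u\log V=\tau\Big(\frac{|\nabla u|^2}{u}-2\Delta u+Ru\Big)+(F-n)u,
\]
Lemma \ref{kernel}(iii) shows that $\int|v-u\log V|\,dg_t\le C$. In
particular $\int|v|\,dg_t$ is bounded on compact time intervals, and
\begin{equation}\label{WV}
|W(t)-\log V(t)|\le C .
\end{equation}

Fix $t_1\in(T/2,T)$ and take $\psi$ as in (d) for $g(T/2)$. By (a), the
metrics and connections vary by bounded amounts on $[T/2,t_1]$, so
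$|\nabla\psi|$ and $|\nabla^2\psi|$ stay bounded there. Let
$h_i:=\chi(\psi/i)$, where $\chi$ is smooth and nonincreasing, equal to $1$
on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $h_i$ has compact
support, $h_i\nearrow1$, and $\Delta h_i\to0$ uniformly on
$M\times[T/2,t_1]$. By (f),
\[
\frac{d}{dt}\int_Mvh_i\,dg_t
=\int_M2\tau|S|^2uh_i\,dg_t-\int_Mv\,\Delta h_i\,dg_t .
\]
Integrate in time and let $i\to\infty$. With \eqref{WV} and \eqref{BG} we
obtain
\[
0\le\int_{T/2}^{t_1}\!\int_M2\tau|S|^2u\,dg_t\,dt=W(t_1)-W(T/2)
\le\log\frac{V(t_1)}{V(T/2)}+C\le C-\log V(T/2).
\]
As $t_1$ is arbitrary, both claims follow.
\end{proof}

\begin{thm}[cf.\ Naber \cite{Naber}]\label{soliton}
For every $p\in M$ and $\lambda_j\to\infty$, the flows $(M,g_j(t),p)$
subconverge to a normalized gradient shrinking soliton in canonical form
$(M_\infty,g_\infty(t),p_\infty)$ with $|\Rm|\le A/|t|$.
\end{thm}

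\begin{proof}
The flows $g_j$ satisfy $|\Rm|\le A/|t|$. The ball $B_{g_j(-1)}(p,1)$ has
volume $V(T-1/\lambda_j)$, which is bounded below by Proposition
\ref{entropy}. So (e) provides a complete limit flow.

Put $u_j(\cdot,t):=\lambda_j^{-n/2}u(\cdot,T+t/\lambda_j)$. The estimates
of Lemma \ref{kernel} are scale invariant. By (ii) and the lower bound on
$V$, the $u_j$ subconverge locally smoothly to a solution $u_\infty\ge0$ of
the conjugate heat equation on the limit. By (i), at least half of the mass
of $u_j(\cdot,t)$ lies in $B_{g_j(t)}(p,4K\sqrt{|t|})$. Hence $u_\infty$
does not vanish identically on any time slice, and $u_\infty>0$ by the
strong maximum principle. Write $u_\infty=(4\pi|t|)^{-n/2}e^{-f_\infty}$.

Let $S_j$ and $S_\infty$ be the tensors associated with $u_j$ and
$u_\infty$ by (f), with $\tau=|t|$. For $t_1<t_2<0$, scaling and
Proposition \ref{entropy} give
\[
\int_{t_1}^{t_2}\!\int_M|t|\,|S_j|^2u_j\,dg_{j,t}\,dt
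=\int_{T+t_1/\lambda_j}^{T+t_2/\lambda_j}\!\int_M\tau|S|^2u\,dg_t\,dt
\longrightarrow0 .
\]
So $S_\infty=0$, which is the soliton equation.

We now work on the limit and drop the index $\infty$. The trace of the
soliton equation is $R+\Delta f=n/(2|t|)$. It turns the equation
$\Box^*u=0$ into
\[
\partial_tf=-\Delta f+|\nabla f|^2-R+\frac{n}{2|t|}=|\nabla f|^2,
\]
and it shows that $v=\mu u$ with $\mu:=f-|t|(R+|\nabla f|^2)$. The soliton
equation and the contracted Bianchi identity give
$\nabla R=2\Ric(\nabla f)$, hence $\nabla\mu=0$. Then
$0=\Box^*v=-\mu'(t)u$ by (f), so $\mu$ is constant. The potential $f-\mu$
is normalized.
\end{proof}

To exclude a flat limit we use the next estimate, which takes the place of
pseudolocality. Its proof relies only on Lemma \ref{rho}.

\begin{prop}\label{barrier}
There are $\ep,L>0$, depending only on $n$ and $A$, with the following
property. Let $q\in M$, $t_0\in[0,T)$ and $\tau_0=T-t_0$. If
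$|\Rm|(\cdot,t_0)<\ep/\tau_0$ on $B_{t_0}(q,L\sqrt{\tau_0})$, then
$|\Rm|(q,t)\le1/\tau_0$ for all $t\in[t_0,T)$.
\end{prop}

\begin{proof}
Rescale so that $\tau_0=1$. Wherever $w:=|\Rm|$ is positive, it is smooth
and satisfies $\Box w\le cw^2$, with $c=c(n)\ge1$. Fix an integer
$m>4cA+1$, and set
\[
y:=\rho_q/\sqrt\tau\ge1,\qquad
\beta:=\sqrt\tau\,y^m=\tau^{(1-m)/2}\rho_q^m .
\]
By Lemma \ref{rho}, in the barrier sense,
\[
\Box\beta\ge\frac1{\sqrt\tau}\Big(\frac{m-1}{2}y^m-mKy^{m-1}-m(m-1)y^{m-2}\Big)
\ge\frac{2cAy^m-D}{\sqrt\tau}
\]
for some $D=D(n,A)\ge0$, because $(m-1)/2>2cA$. Define
\[
\alpha:=2(D+1)(1-\sqrt\tau),\qquad\ep:=\frac1{8c(D+1)^2},\qquad
L:=(A/\ep)^{1/m},\qquad b:=\ep(\alpha+\beta).
\]
Since $\Box\alpha=(D+1)/\sqrt\tau$ and $\tau\le1$, we have
\begin{equation}\label{super}
\Box b\ge\frac{2cA\ep\beta}{\tau}+\ep .
\end{equation}

We claim that $w<b$ on $M\times[t_0,T)$. At time $t_0$ we have $b=\ep y^m$.
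On $B_{t_0}(q,L)$ this gives $w<\ep\le b$, and elsewhere $w\le A<b$. On
compact time intervals $w$ is bounded and $b$ is proper. So if the claim
fails, there is a first time, later than $t_0$, at which $w=b>0$ at some
point. At that point $\Box b\le\Box w$, where $b$ is replaced by its smooth
upper barrier. But $w=\ep(\alpha+\beta)$ and $w\le A/\tau$ there, so
\[
\Box w\le cw^2\le c\ep^2\alpha^2+2c\ep\beta w
\le\frac\ep2+\frac{2cA\ep\beta}{\tau}.
\]
This contradicts \eqref{super} and proves the claim. Finally, $y=1$ at $q$,
so $b(q,t)\le2(D+1)\ep\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In view of Theorem \ref{soliton}, it suffices to show that $p\notin\Sigma$
if $g_\infty(-1)$ is flat for some limit. In that case we can fix $j$ so
large that $|\Rm_{g_j(-1)}|<\ep$ on $B_{g_j(-1)}(p,L+1)$. Proposition
\ref{barrier}, with $t_0=T-1/\lambda_j$, then applies at every point $q$ of
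the fixed neighbourhood $U:=B_{g_j(-1)}(p,1)$ of $p$. It gives
$|\Rm|\le\lambda_j$ on $U\times[t_0,T)$, and \eqref{typeI} gives a bound at
earlier times. Thus $p\notin\Sigma$.
\end{proof}

\section{The singular sets}\label{sets}

The maximum principle applied to $\Box R=2|\Ric|^2$ gives
\begin{equation}\label{Rlower}
R\ge\inf_MR(\cdot,0)>-\infty\qquad\text{on }M\times[0,T).
\end{equation}
The two proofs below follow the outline of those in \cite{EMT}. In the
first, the Type I bound on the limit makes a rigidity theorem for solitons
unnecessary.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $p\notin\Sigma_R$, and choose $t_j\nearrow T$ with
$\lim_j(T-t_j)R(p,t_j)\le0$. Take a blow-up limit at $p$ with
$\lambda_j=1/(T-t_j)$. By \eqref{Rlower} it has $R\ge0$, and by the choice
of $t_j$ we have $R(p_\infty,-1)=0$. The strong maximum principle gives
$R\equiv0$ for $t\le-1$, and hence $\Ric\equiv0$ for those times. So
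$g_\infty(t)=g_\infty(-1)$ for all $t\le-1$. Letting $t\to-\infty$ in
$|\Rm|\le A/|t|$ shows that $g_\infty(-1)$ is flat. By Theorem \ref{main1},
$p\notin\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The set $\Sigma$ is closed, and
\[
\Vol_{g(t)}(\Sigma)=\int_\Sigma\exp\Big(-\int_0^tR(x,s)\,ds\Big)\,dg_0(x).
\]
The integrand is uniformly bounded by \eqref{Rlower}. As $t\to T$, it tends
to zero at every point of $\Sigma=\Sigma_R$. Dominated convergence
completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bamler} R.~H. Bamler, \emph{Entropy and heat kernel bounds on a
Ricci flow background}, arXiv:2008.07093.

\bibitem{BD1} R. Buzano and G. Di Matteo, \emph{A local singularity
analysis for the Ricci flow and its applications to Ricci flows with
bounded scalar curvature}, arXiv:2006.16227.

\bibitem{BD2} R. Buzano and G. Di Matteo, \emph{A local singularity
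analysis for the Ricci flow and its applications to Ricci flows with
bounded scalar curvature -- Part II}, arXiv:2606.12379.

\bibitem{CZ} X. Cao and Q.~S. Zhang, \emph{The conjugate heat equation and
ancient solutions of the Ricci flow}, Adv. Math. 228 (2011).

\bibitem{CTY} A. Chau, L.-F. Tam and C. Yu, \emph{Pseudolocality for the
Ricci flow and applications}, Canad. J. Math. 63 (2011).

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the
geometry of complete Riemannian manifolds}, J. Differential Geom. 17
(1982).

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow},
J. Differential Geom. 82 (2009).

\bibitem{Chow} B. Chow et al., \emph{The Ricci flow: techniques and
applications. Part III}, Math. Surveys Monogr. 163, AMS, 2010.

\bibitem{EMT} J. Enders, R. M\"uller and P.~M. Topping, \emph{On Type I
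singularities in Ricci flow}, Comm. Anal. Geom. 19 (2011), 905--922.

\bibitem{GK} Y. Giga and R.~V. Kohn, \emph{Nondegeneracy of blowup for
semilinear heat equations}, Comm. Pure Appl. Math. 42 (1989).

\bibitem{Hcomp} R.~S. Hamilton, \emph{A compactness property for solutions
of the Ricci flow}, Amer. J. Math. 117 (1995).

\bibitem{formations} R.~S. Hamilton, \emph{The formation of singularities
in the Ricci flow}, Surveys in Differential Geometry II, International
Press, 1995.

\bibitem{HN} H.-J. Hein and A. Naber, \emph{New logarithmic Sobolev
inequalities and an $\ep$-regularity theorem for the Ricci flow}, Comm.
Pure Appl. Math. 67 (2014).

\bibitem{LT} M.-C. Lee and L.-F. Tam, \emph{Some local maximum principles
along Ricci flows}, Canad. J. Math. 74 (2022).

\bibitem{Lieberman} G.~M. Lieberman, \emph{Second order parabolic
differential equations}, World Scientific, 1996.

\bibitem{MM} C. Mantegazza and R. M\"uller, \emph{Perelman's entropy
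functional at Type I singularities of the Ricci flow}, J. Reine Angew.
Math. 703 (2015), 173--199.

\bibitem{Naber} A. Naber, \emph{Noncompact shrinking four solitons with
nonnegative curvature}, J. Reine Angew. Math. 645 (2010).

\bibitem{P1} G. Perelman, \emph{The entropy formula for the Ricci flow and
its geometric applications}, arXiv:math/0211159.

\bibitem{Sesum} N. Sesum, \emph{Convergence of the Ricci flow toward a
soliton}, Comm. Anal. Geom. 14 (2006).

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian
manifolds}, J. Differential Geom. 30 (1989).

\bibitem{Tam} L.-F. Tam, \emph{Exhaustion functions on complete manifolds},
Recent Advances in Geometric Analysis, Adv. Lect. Math. 11, International
Press, 2010.

\end{thebibliography}
\end{document}
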